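# Moments of moments of symplectic and orthogonal characteristic polynomials for real exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading asymptotics, including the constant, of the moments of moments $M_N(k,s)$ over $Sp(2N)$ and $SO(2N)$ for all real $k\ge1$ and $s>0$. We do the same for $0<k<1$ outside a frozen region, in which we find the growth exponent. The orthogonal phase diagram has a triple point at a non-integer value of $k$, where the growth is $N\log^2N$.

## 1. Introduction

Let $U$ be Haar distributed in $Sp(2N)$ (put $\sigma=1$) or $SO(2N)$ (put $\sigma=-1$). For real $k,s>0$ let
$$M_N(k,s)=\mathbb E\Big(\frac1{2\pi}\int_0^{2\pi}|\det(I-e^{i\theta}U)|^{2s}d\theta\Big)^k .$$

### Previous results

Assiotis, Bailey and Keating [ABK] proved that $M_N\sim cN^{2k^2s^2+\sigma ks-k}$ when $k$ and $s$ are both integers. The one exception is $M_N(1,1)=2(N+1)$ for $SO(2N)$. Andrade and Best [AB] gave another proof.

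The strongest result I know for these groups is due to Claeys, Forkel and Keating [CFK], who treat **integer** $k$ and real $s$. They find the leading constant in the subcritical phase. In the other phases, including an intermediate orthogonal phase at $k=2$, they determine $M_N$ **up to a bounded factor**. Forkel and Keating [FK] proved convergence to Gaussian multiplicative chaos in the $L^2$ range.

For circular ensembles, Assiotis and Najnudel [AN] obtained the supercritical constant for integer $k$ and a restricted range of real $k$. They mention the orthogonal and symplectic cases as a further problem. Chhaibi, Méliot, Najnudel and Nikeghbali [CMNN] proved the critical circular asymptotics conjectured by Keating and Wong [KW].

### Notation

Let $G$ be Barnes' function, and put
$$g(a)=a^2+\sigma a,\quad K(a)=\frac{G(1+a)^2}{G(1+2a)},\quad K_\sigma(q)=\frac{2^{q^2/2}G(1+q)}{\sqrt{G(1+2q)}}\Big(\frac{\Gamma(1+q)}{\Gamma(1+2q)}\Big)^{\sigma/2}.$$
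Let $\omega=s^2$ for $s\le1$ and $\omega=2s-1$ for $s\ge1$. Define edge and bulk exponents
$$\tau_e(a)=2a^2+\sigma a,\qquad \tau_b(a)=\begin{cases}2a,&a\le1,\\a^2+1,&a\ge1,\end{cases}\qquad \lambda_{e,b}(p)=\tau_{e,b}(ps)-p-p\omega,$$
and put $\tau=\max(\tau_e,\tau_b)$, $\lambda=\max(\lambda_e,\lambda_b)$.

For $s<1$ let $k_e=(1+s^2-\sigma s)/(2s^2)$ and $k_b=1/s^2$. Then $\lambda_b(p)<0$ for $p\le 1/s$, and
$$\lambda_e(p)=2ps^2(p-k_e),\qquad \lambda_b(p)=(p-1)s^2(p-k_b)\quad(\text{the latter for }p\ge1/s).\tag{1}$$
For $p<\min(k_e,k_b)$ define
$$\mathcal S(p)=\Big(\frac{2K(s)}{s^{s^2}\Gamma(1-s^2)}\Big)^p4^{-g(ps)}\,\frac{\Gamma_s(s(k_b-p))\,\Gamma_s(s(k_e-p))^2\,\Gamma_s(s(2k_e-p))}{\Gamma_s(sk_b)\,\Gamma_s(sk_e)^2\,\Gamma_s(2s(k_e-p))}.$$
Here $\Gamma_s$ is the double gamma function of [RZ]. It is positive on $(0,\infty)$ and has a simple pole at $0$.

Let $\mathcal B_\beta(x)=\prod_i(1-x^2/u_i)$, where $(u_i)$ is the determinantal Bessel process with kernel $\frac14\int_0^1J_\beta(\sqrt{tu})J_\beta(\sqrt{tv})\,dt$. Let $\zeta_a$ be the Hua–Pickrell stochastic zeta function, described in (E) below.

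### Results

**Theorem 1.** Fix real $k,s>0$. Exactly one of the following cases occurs. In (i)–(iv) the leading constant is finite and positive.

**(i) Subcritical:** $\lambda(k)<0$, which forces $s<1$. Then $M_N\sim\mathcal S(k)(2N)^{ks^2}$.

**(ii) Critical:** $\lambda(k)=0$ and $s<1$. Then
$$\frac{M_N}{(2N)^{ks^2}}\sim\begin{cases}
2ks^2\,\lim_{p\uparrow k}(k-p)\mathcal S(p)\cdot\log N,&k=k_e<k_b,\\
(1-s^2)\lim_{p\uparrow k}(k-p)\mathcal S(p)\cdot\log N,&k=k_b<k_e,\\
(1-s^2)\lim_{p\uparrow k}(k-p)^2\mathcal S(p)\cdot\log^2N,&k=k_b=k_e.\end{cases}$$
The last line occurs exactly for $SO(2N)$ with $s=\frac{\sqrt5-1}2$ and $k=\frac{3+\sqrt5}2$.

**(iii) Edge:** $\lambda_e(k)>\max(0,\lambda_b(k))$. Then
$$M_N\sim2K_\sigma(2ks)\,\mathbb E\Big(\frac1\pi\int_0^\infty|\mathcal B_{2ks+\sigma/2}(x)|^{2s}dx\Big)^k\,N^{2k^2s^2+\sigma ks-k}.$$

**(iv) Bulk:** $\lambda_b(k)>0$ and $\lambda_b(k)\ge\lambda_e(k)$. Equivalently, $\sigma=-1$, $ks^2>1$ and $1<ks\le\frac{1+\sqrt5}2$. With $g=g(ks)\in(0,1]$,
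$$M_N\sim K(ks)\,\mathbb E\Big(\frac1\pi\int_{\mathbb R}|\zeta_{ks}(x)|^{2s}dx\Big)^{k-1}(2N)^{k^2s^2+1-k}\times\begin{cases}\Gamma(1-g)/\Gamma(1-g/2)^2,&g<1,\\ \pi^{-1}\log N,&g=1.\end{cases}$$

**(v) Frozen:** $\lambda(k)=0$ and $s\ge1$. Equivalently, $s\ge 1$ and $ks\le\frac12$ for $Sp$, or $s\geq1$ and $ks\le1$ for $SO$. Then $M_N=N^{k(2s-1)+o(1)}$.

In (v) I obtain only the exponent. The only point of (v) with $k\ge1$ is $k=s=1$ for $SO(2N)$, where $M_N$ is known exactly. The leading asymptotics are therefore complete for $k\ge1$.

Theorem 1 goes beyond [ABK, CFK] in three ways:

- It allows non-integer $k$.
- It proves that the critical and supercritical limits exist and identifies them. Even for integer $k$, [CFK] gives only their order.
- It shows that the intermediate phase at $k=2$ belongs to a region ending in a triple point.

We also extend the convergence of $|\det|^{2s}$ in [FK] to the whole range $0<s<1$.

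**Theorem 2.** For $0<s<1$, the measure $(2N)^{-s^2}|\det(I-e^{i\theta}U)|^{2s}d\theta$ on $[0,\pi]$ converges in law to $K(s)\mathsf M$, where $\mathsf M$ is the chaos defined in (C) below.

The main tool is Lemma 6, which bounds the mass of an interval by its largest normalised peak over all scales. It gives fractional moment bounds in every phase.

Several ideas are borrowed. Verblunsky coefficients were used to study chaos and its moments in [LN, AN, CMNN], and oscillating Prüfer sums are treated in [K]. The change of measure leading to $\zeta_{ks}$ is from [AN]. Critical logarithms were related to chaos moments in [KW]. Our telescoping is in the spirit of Goldie [Go].

## 2. Quoted results

**(A) Matrix model** [KN, Theorem 2, Proposition B.2]. Let $\alpha_0,\alpha_1,\dots$ be independent, with densities on $(-1,1)$ proportional to $(1-x)^{u-1}(1+x)^{v-1}$. For $\alpha_t$ we take $u=v=\frac{t+2+\sigma}2$ if $t$ is even, and $(u,v)=(\frac{t+3+2\sigma}2,\frac{t+1}2)$ if $t$ is odd. Put
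$$\mathsf A_t=\begin{pmatrix}1&-\alpha_t\\-\alpha_t&1\end{pmatrix},\quad D(\theta)=\begin{pmatrix}e^{i\theta}&0\\0&1\end{pmatrix},\quad T_{j,n}(\theta)=\mathsf A_{n-1}D\cdots\mathsf A_jD .$$
Let $(\Phi_n,\Phi_n^*)^{\mathsf T}=T_{0,n}(1,1)^{\mathsf T}$ and $P_n=\Phi_n^*+e^{i\theta}\Phi_n$. For $n=2N-1$, the function $P_n(\theta)$ has the law of $\det(I-e^{i\theta}U)$.

Write $|m|$ for the total mass of a measure $m$. Then
$$M_N=\pi^{-k}n^{k\omega}\,\mathbb E|\mu_n|^k,\qquad\text{where }\mu_n=n^{-\omega}|P_n(\theta)|^{2s}d\theta\text{ on }[0,\pi].\tag2$$

**(B) Fixed singularities** [DIK, Theorem 1.25]. Let $\xi^N_l=-(\operatorname{Tr}U^l+\sigma\mathbf 1_{2\mid l})/\sqrt l$ and $\mathbf c(\theta)=(\cos(l\theta)/\sqrt l)_{l\ge1}$. Fix distinct $\theta_1,\dots,\theta_m\in(0,\pi)$ with $m\geq0$, a number $a>0$, and a finitely supported real sequence $t$. Then
$$\mathbb E\Big[e^{\langle t,\xi^N\rangle}\prod_r|P_n(\theta_r)|^{2a}\Big]\sim K(a)^m(2N)^{ma^2}\mathcal D_a(\theta)\exp\Big(\tfrac12|t|^2+2a\sum_r\langle t,\mathbf c(\theta_r)\rangle\Big),$$
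where $\mathcal D_a=\prod_r(2\sin\theta_r)^{-g(a)}\prod_{r<r'}|2\cos\theta_r-2\cos\theta_{r'}|^{-2a^2}$.

**(C) Chaos** [RV, RZ]. Let $s<1$ and let $\xi$ be a sequence of independent standard Gaussians. Let $\mathsf M$ be $(2\sin\theta)^{-g(s)}$ times the multiplicative chaos of the field $2s\langle\xi,\mathbf c(\theta)\rangle$ on $(0,\pi)$. Almost surely $0<|\mathsf M|<\infty$. The Cameron–Martin formula gives
$$\mathbb E[F(\xi)\mathsf M^{\otimes m}(h)]=\int h\,\mathcal D_s\;\mathbb EF\Big(\xi+2s\sum_r\mathbf c(\theta_r)\Big)d\theta\tag3$$
for bounded $F$ and continuous $h$ compactly supported on distinct $m$-tuples.

Let $\mathsf M_0$ be the chaos on $[0,1]$ of the field with covariance $-2s^2\log|x-x'|$. Comparing covariances gives two identities in law.

- Let $Z$ be an independent lognormal variable with $\mathbb EZ^p=4^{s^2p(p-1)}$. The image of $Z\mathsf M$ under $x=\sin^2(\theta/2)$ is $4^{-g(s)}(x(1-x))^{-(1+g(s))/2}\mathsf M_0$.
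- The restriction of $\mathsf M_0$ to an interval of length $h$, transported affinely to $[0,1]$, is $Z_h\mathsf M_0$. Here $Z_h$ is independent and $\mathbb EZ_h^p=h^{p-s^2p(p-1)}$.

The mass $|\mathsf M_0|$ has finite moments of orders below $k_b$. The variable $\int x^{-(1+g(s))/2}\mathsf M_0(dx)$ has finite moments of orders below $\min(k_e,k_b)$. By the first identity, the Remy–Zhu formula [RZ, Theorem 1.1], with $\gamma=2s$ and $a=b=-(1+g(s))/2$, reads
$$\mathbb E(K(s)|\mathsf M|/\pi)^p=\mathcal S(p).\tag4$$

**(D) Hard edge.** For $q>0$, $\mathbb E|\det(I-U)|^q\sim K_\sigma(q)N^{q(q+\sigma)/2}$ [KS]. Under Haar measure tilted by $|\det(I-U)|^q$, the eigenangles $\phi_i\in(0,\pi)$ form a Jacobi unitary ensemble with parameters $\beta=q+\sigma/2$ and $\sigma/2$. The points $(N\phi_i)^2$ converge to the Bessel process of index $\beta$ [F, Chapter 7]. By [Sz, Theorem 7.32.2], the intensity of the points $N\phi_i$ is at most $C\min(1,x)^{2\beta+1}$.

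**(E) Stochastic zeta function** [LV]. Tilt Haar measure on $U(n)$ by $|\det(I-U)|^{2a}$. Then $e^{-ix/2}\det(I-e^{ix/n}U)/\det(I-U)$ converges in law, locally uniformly on $\mathbb C$, to an entire function $\zeta_a$.

## 3. Moment estimates

Constants $C,c>0$ may depend on fixed parameters, locally uniformly in the exponents. They never depend on times, points or initial data. Let $\mathbb E_j$ denote expectation given $\alpha_0,\dots,\alpha_{j-1}$. Put $d(\theta)=\min(\theta,\pi-\theta)$. Matrix norms are operator norms.

We may start the recursion at a time $j\ge1$ from any vector whose two entries have equal nonzero modulus, and we keep the notation $\Phi_t,\Phi_t^*$. For real $\theta$, the phase $b_t=e^{i\theta}\Phi_t/\Phi_t^*$ has modulus one, and
$$\Phi^*_{t+1}=\Phi^*_t(1-\alpha_tb_t),\qquad b_{t+1}=e^{i\theta}b_t\frac{1-\alpha_t\bar b_t}{1-\alpha_tb_t}.\tag5$$

**Lemma 3.** Fix $a_1,\dots,a_m\ge0$ and integers $\ell_1,\dots,\ell_m$. Let $1\le j\le n$, $\delta\ge c/j$, $\kappa=\sum a_r^2$, and $Q_n=\prod_r|\Phi_n^*(\theta_r)/\Phi_j^*(\theta_r)|^{2a_r}$ with $\theta_r\in[0,\pi]$.

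(a) Always $(n/j)^{-C}\le\mathbb EQ_n\le(n/j)^C$.

(b) If the $\theta_r$ are at distance at least $\delta$ from each other and from $\{0,\pi\}$, then
$$\mathbb EQ_n=(n/j)^\kappa e^{O(1/(j\delta))},\qquad\Big|\mathbb E\,Q_n\prod_rb_n(\theta_r)^{\ell_r}\Big|\le(n/j)^\kappa\Big[(n/j)^{-\sum\ell_r^2}+\frac C{j\delta}\Big].$$

(c) Suppose the points are as in (b), except that some may equal $0$ or $\pi$. Then $\mathbb E\prod_r\|T_{j,n}(\theta_r)\|^{2a_r}\le C(n/j)^{\kappa'}$. Here $\kappa'$ is $\kappa$ with $a_r^2$ replaced by $\tau_e(a_r)$ at the endpoints.

*Proof.* The beta laws give
$$\mathbb E\alpha_t=-\tfrac{(1+\sigma)(1-(-1)^t)}{2t}+O(t^{-2}),\qquad\mathbb E\alpha_t^2=\tfrac1t+O(t^{-2}),\qquad \mathbb E\alpha_t^3,\ \mathbb E\alpha_t^4=O(t^{-2}).$$
Write $b_{t,r}=b_t(\theta_r)$ and
$$W_t=\prod_r(1-\alpha_tb_{t,r})^{a_r-\ell_r}(1-\alpha_t\bar b_{t,r})^{a_r+\ell_r}.$$
By (5), $\prod_{t=j}^{n-1}W_t$ equals $Q_n\prod_r b_{n,r}^{\ell_r}$ up to a deterministic unimodular factor. Since $|W_t|\le C$, its cubic Taylor expansion in $\alpha_t$ has remainder $O(\alpha_t^4)$ on all of $(-1,1)$. Hence
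$$\mathbb E_tW_t=1+\frac{(1+\sigma)(1-(-1)^t)B_1+B_1^2-B_2}{2t}+O(t^{-2}),\tag6$$
where $B_h=\sum_r[(a_r-\ell_r)b_{t,r}^h+(a_r+\ell_r)\bar b_{t,r}^h]$. Taking $\ell=0$ proves (a). For the lower bound at bounded $t$, use $|1-\alpha_tb|\ge1-|\alpha_t|$.

Put $\kappa_0=\kappa-\sum\ell_r^2$. In case (b), (6) has the form $1+t^{-1}(\kappa_0+\sum_zc_zz_t)+O(t^{-2})$. The sum is finite, and each $z_t$ is a monomial in the phases and $(-1)^t$. Its frequency $\vartheta_z$ is one of $\pm\theta_r$, $\pi\pm\theta_r$, $\pm2\theta_r$, or $\pm\theta_r\pm\theta_{r'}$ with $r\ne r'$. Thus $|1-e^{i\vartheta_z}|\ge c\delta$. By (5) and the same expansion, $\mathbb E_t[W_tz_{t+1}]=e^{i\vartheta_z}z_t+O(1/t)$. Set
$$h_t=\frac1t\sum_z\frac{c_zz_t}{1-e^{i\vartheta_z}}=O\Big(\frac1{t\delta}\Big).$$
Then
$$\mathbb E_t[W_t(1+h_{t+1})]=(1+1/t)^{\kappa_0}(1+h_t)+O(1/(t^2\delta)).\tag7$$

If $\ell=0$, then $h_t$ is real, and $|h_t|\le\frac12$ once $t\ge C/\delta$. The error in (7) is then multiplicative. Iterating, and using (a) before time $C/\delta$, proves the first claim in (b).

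For general $\ell$, put $y_t=\mathbb E[(1+h_t)\prod_{j\le u<t}W_u]$. By (7) and the first claim,
$$|y_{t+1}-(1+1/t)^{\kappa_0}y_t|\le C(t/j)^\kappa/(t^2\delta).$$
Since $\kappa_0\le\kappa$, summation gives the second claim.

For (c), it suffices to start from the vectors $(\pm1,1)$. Then $b_t(0)=\pm1$ and $b_t(\pi)=\pm(-1)^t$ for all $t$. An endpoint contributes $2a_r^2-a_r\pm(1+\sigma)a_r\le\tau_e(a_r)$ to the non-oscillating coefficient in (6). The other terms have frequency $\pi$ or a frequency at distance at least $\delta$ from $2\pi\mathbb Z$, so the same proof applies. ∎

Fix any $L\ge20$ and define
$$S_{j,n}(\theta)=\sup_{\phi\in\mathbb C,\ |\phi-\theta|\le L/n}\|T_{j,n}(\phi)\|,\qquad w_a(n,\theta)=n^{a^2}(d(\theta)+1/n)^{-g(a)}.$$
For $j\le t\le n$ we have $S_{j,n}\le S_{j,t}S_{t,n}$, and the two factors are independent.

**Lemma 4.** If $a,a'\in\{0\}\cup[\frac12,\infty)$ and $|\theta-\theta'|\ge c/j$, then
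$$\mathbb E\big[S_{j,n}(\theta)^{2a}S_{j,n}(\theta')^{2a'}\big]\le C\,\frac{w_a(n,\theta)\,w_{a'}(n,\theta')}{w_a(j,\theta)\,w_{a'}(j,\theta')}.$$
In particular, $\mathbb ES_{0,n}(\theta)^{2a}\le Cw_a(n,\theta)$.

*Proof.* Cut time at $\lceil1/d(\theta)\rceil$ and $\lceil1/d(\theta')\rceil$. We may then assume that each point has $d\ge1/j$ or $d\le3/n$. In the second case, move the point to the nearest endpoint and enlarge $L$. If both points move to the same endpoint, then $n/j\le C$. So Lemma 3(a),(c) gives, for $j\le t\le t'\le n$,
$$\mathbb E\big[\|T_{t,t'}(\theta)\|^{2a}\|T_{t,t'}(\theta')\|^{2a'}\big]\le C_0(t'/t)^{\kappa'},$$
where $(n/j)^{\kappa'}$ is comparable to the claimed bound.

Write $D(\phi)=D(\theta)(I+O(1/n))$ and expand the product. This gives
$$S_{j,n}(\theta)\le\sum_{\mathcal I\subset\{j,\dots,n-1\}}(C/n)^{|\mathcal I|}\,\Pi_{\mathcal I}(\theta),$$
where $\Pi_{\mathcal I}(\theta)$ is the product of the norms of $T(\theta)$ over the segments obtained by cutting $[j,n]$ at $\mathcal I$. The weights have bounded sum. By Jensen's inequality, the same bound holds for $2a$-th powers, up to a constant. Cutting both products at $\mathcal I\cup\mathcal I'$ gives
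$$\mathbb E[\Pi_{\mathcal I}(\theta)^{2a}\Pi_{\mathcal I'}(\theta')^{2a'}]\le C_0^{1+|\mathcal I|+|\mathcal I'|}(n/j)^{\kappa'}.$$
The sum over $\mathcal I,\mathcal I'$ costs the bounded factor $(1+CC_0/n)^{2n}$. ∎

A *$j$-interval* is an interval in $[0,\pi]$ of length at most $L/j$. It is *bulk* if its distance from $\{0,\pi\}$ is at least $c/j$. Two $j$-intervals are *separated* if their distance is at least $c/j$. Put $X_{j,J}(A)=\sup_{\theta\in A}\|T_{j,J}(\theta)\|$.

**Lemma 5.** Let $a\ge\frac12$, $\epsilon>0$ and $J,J'\ge j$. For a $j$-interval $A$, and a $j$-interval $A'$ separated from it,
$$\mathbb EX_{j,J}(A)^{2a}\le C(J/j)^{\tau(a)+\epsilon},\qquad\mathbb E[X_{j,J}(A)X_{j,J'}(A')]^{2a}\le C(JJ'/j^2)^{\tau(a)+\epsilon}.$$
For bulk intervals, $\tau$ can be replaced by $\tau_b$.

*Proof.* For $\theta\in A$, let $t$ be the first of the times $\min(2^ij,J)$, $i\ge0$, with $t\,d(\theta)\ge1$. If there is none, let $t=J$. The value of $t$, together with the side of $\pi/2$, splits $A$ into $O(\log(2J/j))$ pieces.

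A piece $B$ with time $t$ has length at most $L/t$. On it, $d<2/t$ if $t>j$, and $d\ge1/t$ if $t<J$. Choose $\theta_0\in B$ and a $1/J$-net of $B$ with $O(J/t)$ points. Put $\bar a=\max(a,1)$, so that $\tau_b(a)=(\bar a^2+1)a/\bar a$. Using $y^{a/\bar a}\le1+y$,
$$X_{j,J}(B)^{2a}\le(J/t)^{\tau_b(a)}S_{j,t}(\theta_0)^{2a}\Big(1+(t/J)^{\bar a^2+1}\sum_{\theta\in\rm net}S_{t,J}(\theta)^{2\bar a}\Big).$$
By Lemma 4, the expectation is at most $C(J/t)^{\tau_b(a)}(t/j)^{\tau_e(a)}$. This proves the first bound. For bulk $A$ we have $t\le Cj$, which gives the last assertion.

For the second bound, multiply two such expressions and cut each term at the times $t,t',J,J'$. By Lemma 4 on each block, its expectation is at most a constant times the product of the two bounds just used. ∎

Put $\gamma=(1+\omega)/(2s)$. Then $\lambda(p)=\tau(ps)-2ps\gamma$, with $\gamma>1$ for $s<1$ and $\gamma=1$ otherwise. For a $j$-interval $A$ and $\epsilon>0$, define
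$$\nu_{j,n}(A)=j\,(j/n)^\omega\int_A\|T_{j,n}(\theta)\|^{2s}d\theta,\qquad H(A)=\max_J\,(J/j)^{\epsilon-\gamma}X_{j,J}(A)\ge1,$$
where $J$ runs through the times $\min(2^ij,n)$.

**Lemma 6.** For every integer $m\ge1$, $\ \mathbb E\big(\nu_{j,n}(A)/H(A)^{2s}\big)^m\le C$.

*Proof.* First let $s\le1$. It suffices to treat $Z_J=j(j/J)^{s^2}\int_A|\Phi_J^*|^{2s}$ for the solutions started from $(\pm1,1)$ at time $j$. Let $J<J'$ be consecutive times in the list. Let $H_J$ be the maximum defining $H$, taken up to time $J$, and put $R=(J/j)^{s\epsilon}$. A set of length $O(R/J)$ contributes at most $CR^{-1}H_J^{2s}$ to $Z_J$.

Expand $Z_{J'}^m$ as an $m$-fold integral. Apply Lemma 3(b) where the points are $R/J$ apart from each other and from the endpoints, and Lemma 3(a) elsewhere. This gives
$$\mathbb E_JZ_{J'}^m\le(1+C/R)Z_J^m+CR^{-1}H_J^{2s}Z_J^{m-1}\le(1+C'/R)Z_J^m+C'R^{-1}H_J^{2sm}.$$
Divide by $H_J^{2sm}$, which is known at time $J$, and use $H_{J'}\ge H_J$. The numbers $e_J=\mathbb E(Z_J/H_J^{2s})^m$ then satisfy $1+e_{J'}\le(1+C'/R)(1+e_J)$. Since $e_j\le L^m$ and $\sum_J1/R\le C$, they are bounded.

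For $s>1$, $\nu_{j,n}(A)$ is at most $H(A)^{2s-2}$ times the same quantity for $s=1$. The variable $H$ is the same for both values of $s$. ∎

Let $\Lambda(p)=\lambda(p)/p$ and $x_+=\max(x,0)$.

**Proposition 7.** Let $p\ge1/(2s)$, $0\le u,v<p$ and $\eta>0$. For $A,A'$ as in Lemma 5,
$$\mathbb E\nu_{j,n}(A)^u\le C(n/j)^{u(\Lambda(p)+\eta)_+},\qquad\mathbb E[\nu_{j,n}(A)^u\nu_{j,n}(A')^v]\le C(n/j)^{(u+v)(\Lambda(p)+\eta)_+}.$$
For bulk intervals, $\Lambda(p)$ can be replaced by $\lambda_b(p)/p$.

*Proof.* Take $\epsilon$ small. Put $h=H(A)^{2s}$, $h'=H(A')^{2s}$ and $B=(n/j)^{(\Lambda(p)+\eta)_+}$. Bounding maxima by sums, Lemma 5 gives $\|h\|_p\le CB$ and $\|hh'\|_p\le CB^2$. If $v\le u$, write $h^uh'^v=(hh')^vh^{u-v}$. Apply Hölder's inequality with weights $v/p$, $(u-v)/p$ and $1-u/p>0$. The last weight is used for the ratios in Lemma 6. Taking $v=0$ gives the first bound. ∎

Define $Y_j(\theta)=j^{-1-\omega}S_{0,j}(\theta)^{2s}$, which is independent of $\nu_{j,n}$. For $n\ge j$ and $A\subset[\theta-L/j,\theta+L/j]$,
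$$\mu_n(A)\le4^sY_j(\theta)\,\nu_{j,n}(A).\tag8$$
By Lemma 4,
$$\mathbb EY_j(\theta)^p\le\begin{cases}C_R\,j^{\lambda_e(p)},&ps\ge\frac12,\ d(\theta)\le R/j,\\ C\,j^{\lambda_b(p)-1}(d(\theta)+1/j)^{-g(ps)},&ps\ge1.\end{cases}\tag9$$
For $ps\ge1$ we have $g(ps)=1+\lambda_e(p)-\lambda_b(p)$.

The function $\tau(a)/a$ is continuous and nondecreasing. It equals $2$ for $a\le\frac12$, and increases strictly wherever it exceeds $2$. Consequently $\lambda(1/(2s))=1-\gamma$, and
$$\text{in cases (ii)–(iv),}\quad ks>\tfrac12\quad\text{and}\quad\Lambda(p)<\Lambda(k)\ \text{ for }p<k.\tag{10}$$

Finally, for $x,y\ge0$ and $0<\rho\le\min(1,p)$,
$$(x+y)^p-x^p\le C(y^p+x^{p-\rho}y^\rho),\qquad|(x+y)^p-x^p-y^p|\le C(x^{p-\rho}y^\rho+x^\rho y^{p-\rho}).\tag{11}$$
Below, $\rho>0$ is fixed and small in terms of $k$.

## 4. The chaos limit and cases (i) and (v)

The critical case will need convergence uniformly on mesoscopic scales, so we prove it in that form.

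**Proposition 8.** Let $s<1$. There is a finite random measure $\mu$ on $(0,\pi)$ with the following property. For every continuous $f$ on $[0,\pi]$ with $|f|\le1$ and support in $(\theta-10/j,\theta+10/j)$,
$$\mathbb E_j\min\big(1,|\mu_n(f)-\mu(f)|/Y_j(\theta)\big)\le\varepsilon(n/j),$$
where $\varepsilon$ is deterministic and $\varepsilon(x)\to0$ as $x\to\infty$. Moreover, $\mu$ has the law of $K(s)\mathsf M$.

Taking $j=1$ proves Theorem 2.

*Proof.* Write $Y=Y_j(\theta)$ and $\mu_J^*=J^{-s^2}|\Phi_J^*(\phi)|^{2s}d\phi$. In Steps 1 and 2, $f$ is supported in a bulk $j$-interval $A$ inside the given window.

*Step 1: convergence of $\mu^*_J$.* For $J\ge j$, bounding the inner integral by the supremum of the density gives
$$I_J:=\iint_{A^2}\frac{\mu_J^*(d\phi)\mu_J^*(d\phi')}{1+J|\phi-\phi'|}\le CY^2\log(2J/j)\,\nu_{j,J}(A)\,[(j/J)^\gamma X_{j,J}(A)]^{2s}.$$
Proposition 7 with $p=1/s$ gives $\mathbb E\nu_{j,J}(A)\le C$. Lemma 5 with $a=1$, the inequality $\gamma>1$, and Cauchy–Schwarz then give $\mathbb E_jI_J^{1/2}\le CY(J/j)^{-c}$.

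For $J\le J'\le2J$, expanding the square and applying Lemma 3(a),(b) gives
$$\mathbb E_J|\mu_{J'}^*(f)-\mu_J^*(f)|^2\le CI_J .$$
Hence $\mu^*_{2^i}$ converges vaguely on $(0,\pi)$, almost surely, to a measure $\mu^*$. Also $\mathbb E_j|\mu_n^*(f)-\mu^*(f)|\le CY(n/j)^{-c}$.

*Step 2: the last factor.* We have $\mu_n=|1+b_n|^{2s}\mu_n^*$. Let $\ell\ne0$ and $J=\lceil n/R\rceil\ge j$. Lemma 3 gives
$$\mathbb E_J|\mu_n^*(fb_n^\ell)|^2\le(J/n)^2\mu_J^*(A)^2+C_RI_J.$$
Letting $n/j\to\infty$ and then $R\to\infty$, we get $\mathbb E_j|\mu_n^*(fb_n^\ell)|=o(1)Y$.

Approximate $|1+b|^{2s}$ uniformly on the circle by trigonometric polynomials, and let $c_s$ be its mean. It follows that $\mathbb E_j|\mu_n(f)-\mu(f)|=o(1)Y$, where $\mu=c_s\mu^*$.

*Step 3: the endpoints.* For $j\le J\le n$, the $\mu_n$-mass of the part of the window in $[0,2/J)$ is at most
$$CY(j/J)^{1+\omega}S_{j,J}(0)^{2s}\,\nu_{J,n}([0,2/J]).$$
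Since $\lambda(1/(2s))<0$, Lemma 4 and Proposition 7 show that this mass divided by $Y$ has conditional moment of order $1/(4s)$ at most $C(J/j)^{-c}$. Fatou's lemma gives the same bound for $\mu$, and the endpoint $\pi$ is treated identically. In particular $\mu$ is finite. Taking $J/j$ large and splitting $f$ with a continuous cutoff proves the convergence statement.

*Step 4: identification.* Let $p=1/s$, so $1<p<k_b$. In a fixed compact subset of $(0,\pi)$, every interval $A$ of length $2/j$ satisfies $\mathbb E\mu_n(A)^p\le Cj^{\lambda_b(p)-1}$ for $n\geq j$, by (8), (9) and Proposition 7. Thus $\mu_n(f)$ is uniformly integrable for $f\in C_c(0,\pi)$. Since $\lambda_b(p)<0$, Fatou's lemma and a cover by $O(j)$ open intervals show that $\mu$ has no atoms.

Take a subsequential limit in law $(\mu,\xi)$ of $(\mu_{2N-1},\xi^N)$, and build $\mathsf M$ from $\xi$. By (B), under the tilt by $\prod_r|P_n(\theta_r)|^{2s}$, the sequence $\xi^N$ converges in law to the shifted sequence in (3). Test against bounded continuous $F\ge0$ of finitely many coordinates, and integrate in the $\theta_r$. Lemma 3(b) provides domination. Using uniform integrability for $m=1$ and Fatou's lemma for $m=2$, we obtain
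$$\mathbb E[\mu(f)\mid\xi]=K(s)\mathsf M(f),\qquad\mathbb E[\mu^{\otimes2}(h)\mid\xi]\le K(s)^2\mathsf M^{\otimes2}(h)$$
for continuous, compactly supported $f,h\ge0$, with $h$ supported off the diagonal.

As $\mu$ has no atoms, monotone convergence extends the inequality to $h=f\otimes f$. So the conditional variance of $\mu(f)$ is zero, and $\mu=K(s)\mathsf M$. ∎

**Proof of (i).** Choose $p>\max(k,1/(2s))$ with $\lambda(p)<0$. By Proposition 7 with $j=1$, $|\mu_n|^k$ is uniformly integrable. Now apply Theorem 2, (2) and (4). ∎

**Proof of (v).** Take $p$ slightly above $\max(k,1/(2s))$, so that $\Lambda(p)$ is arbitrarily small. Proposition 7 gives $\mathbb E|\mu_n|^k\le n^{o(1)}$.

For the lower bound, the function $\ell_n(t)=\log\big(\int_0^\pi|P_n|^{2t}\big)/\log n$ is convex. By Theorem 2 it tends to $t^2$ in probability for $0<t<1$. Extrapolating from two points just below $1$ gives, for any $\epsilon>0$, $\ell_n(s)\ge2s-1-\epsilon$ with probability tending to one. ∎

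## 5. The edge phase: case (iii)

Write $\lambda=\lambda_e(k)$. Apply (8), (9) and the bulk form of Proposition 7, with $p$ slightly above $k$. For $2\le j\le n$,
$$\mathbb E\mu_n([1/j,2/j])^k\le Cj^\lambda(n/j)^{\lambda-c}.$$
The same holds near $\pi$, and $\mathbb E\mu_n([1,\pi-1])^k\le Cn^{\lambda-c}$. Sum over dyadic $j$, using Minkowski's inequality if $k\geq1$ and subadditivity if $k<1$. For $R\ge2$ this gives
$$\mathbb E\mu_n([R/N,\pi-R/N])^k\le CR^{-c}n^\lambda.$$
Together with (8) and (9) at $j=n$, it follows that $\mathbb E|\mu_n|^k\le Cn^\lambda$.

Next, Proposition 7 with $j=1$ and $p$ slightly below $k$ gives, by (10),
$$\mathbb E\big[\mu_n([0,1])^{k-\rho}\mu_n([\pi-1,\pi])^\rho\big]=o(n^\lambda).$$
By (11), Hölder's inequality and the symmetry $U\mapsto-U$,
$$n^{-\lambda}\mathbb E|\mu_n|^k=2n^{-\lambda}\mathbb E\mu_n([0,R/N])^k+O(R^{-c})+o(1).\tag{12}$$

Let $q=2ks$ and let $\tilde{\mathbb E}$ be the tilted expectation in (D). Then
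$$\mathbb E\Big(\int_0^{R/N}|P_n|^{2s}\Big)^k=N^{-k}\,\mathbb E|P_n(0)|^q\;\tilde{\mathbb E}\Big(\int_0^R\prod_i\Big|1-\frac{\sin^2(x/2N)}{\sin^2(\phi_i/2)}\Big|^{2s}dx\Big)^k.$$
The intensity bound gives $\tilde{\mathbb E}\sum_{N\phi_i>y}(N\phi_i)^{-2}\le C/y$. Hence the product converges in law, uniformly on $[0,R]$, to $|\mathcal B_\beta|^{2s}$.

For uniform integrability, put $q'=q+\frac14<\beta+1$. Hadamard's inequality for the determinantal correlation functions gives
$$\tilde{\mathbb E}\prod_i\Big(1+\frac{C_R}{(N\phi_i)^2}\Big)^{q'}\le\exp\Big(C\int_0^\infty\big[(1+C_R/x^2)^{q'}-1\big]\min(1,x)^{2\beta+1}dx\Big)<\infty.$$
So the tilted expectation tends to $\mathbb E(\int_0^R|\mathcal B_\beta|^{2s})^k>0$. This is bounded in $R$ because $\mathbb E|\mu_n|^k\le Cn^\lambda$. Letting $R\to\infty$ in (12), and using (2) and (D), proves (iii). ∎

## 6. The bulk phase: case (iv)

### 6.1 Telescoping over scales

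Fix a continuous even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-4,4]$ and to $0$ outside $(-8,8)$. For a finite measure $m$ on $[0,\pi]$ and real $j\ge1$, put
$$V_j^p(m)=\int\Big(\int\chi(j(\phi-\theta))\,m(d\phi)\Big)^{p-1}m(d\theta).$$
This is monotone in $j$, and $V_1^p(m)=|m|^p$.

Let $\psi$ be a continuous probability density supported in $[-1,1]$, and let $m^{j,\theta}$ be the image of $m$ under $\phi\mapsto j(\phi-\theta)$. Then
$$V_j^p(m)-V_{2j}^p(m)=j\int_{\mathbb R}F_p(m^{j,\theta})\,d\theta,\tag{13}$$
where
$$F_p(m)=\int\psi(x)\Big[m\big(\chi(\cdot-x)\big)^{p-1}-m\big(\chi(2(\cdot-x))\big)^{p-1}\Big]m(dx).$$
Only $\theta\in[-1/j,\pi+1/j]$ contributes. Outside $[0,\pi]$ we evaluate $d$ and $Y_j$ at the nearest endpoint.

Divide $[-10,10]$ into cells of length $\frac14$. We claim that
$$|F_p(m)|\le C\sum_{\operatorname{dist}(A,A')\ge1/4}m(A)^{p-\rho}m(A')^\rho,\tag{14}$$
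where the sum is over pairs of cells.

For $p=1$ we have $F_p=0$. Otherwise, let $x\in[-1,1]$ lie in the cell $A_0$. Let $A_1$ be the heaviest cell at distance at least $1$ from $A_0$, and let $A_*$ be the heaviest of all cells. The bracket in $F_p$ is $(u+v)^{p-1}-u^{p-1}$, where
$$u\ge m(A_0),\qquad0\le v\le Cm(A_1),\qquad u+v\le Cm(A_*).$$
If $p<1$, its modulus is at most $u^{p-1-\rho}v^\rho$, which gives (14). If $p>1$ and $\rho\le\min(1,p-1)$, the cell $A_0$ contributes at most $Cm(A_0)m(A_1)^\rho m(A_*)^{p-1-\rho}$. One of $A_0,A_1$ is at distance at least $\frac14$ from $A_*$, so (14) follows again.

### 6.2 The local limit

Assume case (iv) and put $a=ks>1$. Fix $R\ge2$ and take $L>8R$. For $f$ bounded and holomorphic on $\{|x|<L\}$, with supremum norm $\|f\|$, define
$$\Psi_R(f)=|f(0)|^{2s}\Big(\int\chi(x/R)|f(x)|^{2s}dx\Big)^{k-1},\qquad\Psi_0(f)=|f(0)|^{2a},$$
with $\Psi_R(0)=0$. Both are homogeneous of degree $2a$. For some $c\in(0,2a]$,
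$$\Psi_R(f)\le C|f(0)|^c\|f\|^{2a-c}.\tag{15}$$
This is clear for $k\ge1$. For $k<1$ and $\|f\|=1$, Cauchy's estimate shows that the integral is at least a constant times $|f(0)|^{2s+1}$. So $c=2a+k-1$ works.

Both functionals are continuous on bounded sets under locally uniform convergence. By Montel's theorem and homogeneity, for every $\eta>0$,
$$|\Psi(f)-\Psi(f')|\le\eta\|f\|^{2a}+C_\eta\|f-f'\|^{2a},\qquad\Psi\in\{\Psi_0,\Psi_R\}.\tag{16}$$

**Lemma 9.** Let $f_n(x)=P_n(\theta+x/n)$, where $\theta=\theta_n$ satisfies $n\,d(\theta)\to\infty$. Then
$$\mathbb E\Psi_R(f_n)\sim K(a)n^{a^2}(2\sin\theta)^{-g(a)}\,\mathbb E\Psi_R(\zeta_a).$$

*Proof. Step 1: one point.* Apply Lemma 3(b) from time $\lceil(n/d(\theta))^{1/2}\rceil$. Under the tilt by $|\Phi_n^*(\theta)|^{2a}$, the nonzero Fourier moments of $b_n(\theta)$ tend to zero, so this phase is asymptotically uniform. Hence $\mathbb E|P_n(\theta)|^{2a}\sim c_a\mathbb E|\Phi_n^*(\theta)|^{2a}$, where $c_a$ is the mean of $|1+b|^{2a}$.

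Also by Lemma 3(b), $n^{-a^2}\mathbb E|\Phi_n^*(\theta)|^{2a}$ differs from its limit at fixed $\theta$ by a factor $e^{O(1/(nd(\theta)))}$. That limit is identified by (B). Therefore
$$\mathbb E\Psi_0(f_n)\sim K(a)n^{a^2}(2\sin\theta)^{-g(a)}\asymp w_a(n,\theta).\tag{17}$$

*Step 2: removing early times.* Put $\tilde\alpha_t=e^{-i(n-t)\theta}\alpha_t$. Let $v_t(x)$ be the vector $(e^{i(n+1-t)\theta}\Phi_t,\Phi_t^*)^{\mathsf T}$, with $\Phi_t,\Phi_t^*$ evaluated at $\theta+x/n$. Then
$$v_{t+1}=\begin{pmatrix}1&-\overline{\tilde\alpha_t}\\-\tilde\alpha_t&1\end{pmatrix}D(x/n)\,v_t,\qquad f_n=(e^{ix/n},1)\,v_n.$$
Let $j=\lfloor\epsilon n\rfloor$ and let $\tilde T(x)$ be the transfer matrix of this recursion from $j$ to $n$. Put $f_n^\circ(x)=(e^{ix/n},1)\tilde T(x)v_j(0)$.

The Schwarz lemma gives $|v_j(x)-v_j(0)|\le C\epsilon S_{0,j}(\theta)$ for $|x|<L$. By Lemma 4,
$$\mathbb E\|f_n\|^{2a}\le Cw_a(n,\theta),\qquad\mathbb E\|f_n-f_n^\circ\|^{2a}\le C\epsilon^{2a}w_a(n,\theta).$$
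By (16) and (17), replacing $f_n$ by $f_n^\circ$ changes the ratio $\mathbb E\Psi_R/\mathbb E\Psi_0$ by an amount that tends to zero with $\epsilon$, uniformly for large $n$.

*Step 3: diffusion limit.* Since $\sigma=-1$, the $\tilde\alpha_t$ are centred. They are independent, with $\mathbb E|\tilde\alpha_t|^2\sim1/t$ and $\mathbb E|\tilde\alpha_t|^4=O(t^{-2})$. Summation by parts shows that the partial sums of $\mathbb E\tilde\alpha_t^2$ over $t\ge j$ are $O(1/(jd(\theta)))=o(1)$.

Thus the process $\sum_{j\le t<un}\tilde\alpha_t$ converges to $\int_\epsilon^uv^{-1/2}dB_v$, where $B$ is a complex Brownian motion with $\mathbb E|B_1|^2=1$. By the stability theorem for stochastic equations [KP, Theorem 5.4], $\tilde T(x)$ converges, jointly for finitely many $x$, to the value at $u=1$ of the solution of
$$d\mathcal T=\begin{pmatrix}ix\,du&-u^{-1/2}d\bar B\\-u^{-1/2}dB&0\end{pmatrix}\mathcal T,\qquad\mathcal T_\epsilon=I.$$
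Lemma 4 bounds all moments of $\sup_{|x|<L}\|\tilde T(x)\|$. This gives locally uniform convergence in law and uniform integrability.

Under the tilt by $|\Phi_j^*(\theta)|^{2a}$, the ratio of the entries of $v_j(0)$ is asymptotically uniform on the circle, as in Step 1. It is independent of $\tilde T$. So $\mathbb E\Psi_R(f_n^\circ)/\mathbb E\Psi_0(f_n^\circ)$ tends to a number $r_\epsilon$ determined by this equation and an independent uniform phase.

*Step 4: comparison with $U(n+1)$.* The unitary characteristic polynomial has the same representation. There the $\tilde\alpha_t$ are independent and rotation invariant, $|\tilde\alpha_t|^2\sim\mathrm{Beta}(1,t+1)$, and the initial phase is uniform [KN, Theorem 1, Proposition B.2].

In that model $\mathbb E|1-\tilde\alpha_t|^{2a}=1+a^2/t+O(t^{-2})$. So $\mathbb E\Psi_0(f_n)\asymp n^{a^2}$, and the proof of Lemma 4 gives $\mathbb ES_{j,n}^{2a}\le C(n/j)^{a^2}$. Steps 2 and 3 therefore apply, with the same $r_\epsilon$.

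In the unitary model, $\mathbb E\Psi_R(f_n)/\mathbb E\Psi_0(f_n)$ is the expectation of $\Psi_R(f_n/f_n(0))$ under the tilt in (E). The tilted expectation of $\|f_n/f_n(0)\|^{2a}$ is bounded, so (15) gives uniform integrability. Hence the ratio tends to $\mathbb E\Psi_R(\zeta_a)<\infty$. Letting $\epsilon\to0$, the orthogonal ratio has the same limit. Now use (17). ∎

### 6.3 Proof of (iv)

Put $\Sigma(j)=j^{\lambda_b(k)}\int_0^\pi(d(\theta)+1/j)^{-g(ks)}d\theta$. Combine (13), (14), (8), (9) and Proposition 7 with $p$ slightly below $k$. By (10), for $j\le n$,
$$\mathbb E|V_j^k(\mu_n)-V_{2j}^k(\mu_n)|\le C\Sigma(j)(n/j)^{\lambda_b(k)-c}\le C(j/n)^c\,\Sigma(n).$$
Summing over dyadic $j$ and using monotonicity in $j$,
$$\mathbb E\big||\mu_n|^k-V_{n/R}^k(\mu_n)\big|\le CR^{-c}\Sigma(n),\tag{18}$$
with $C$ independent of $R$.

In $V_{n/R}^k(\mu_n)$, the points with $d(\theta)<8R/n$ contribute at most $C\mu_n(\{d\le16R/n\})^k$. This has expectation $O_R(n^{\lambda_e(k)})=o(\Sigma(n))$. At other points the integrand is $n^{1-k-k\omega}\Psi_R(f_n)$, and $\mathbb E\Psi_R(f_n)\le C_Rw_a(n,\theta)$. As $g\le1$, every region $\{d=O(1/n)\}$ is negligible. Lemma 9 therefore gives
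$$\mathbb EV_{n/R}^k(\mu_n)\sim K(a)\,\mathbb E\Psi_R(\zeta_a)\,n^{\lambda_b(k)}\int_{1/n}^{\pi-1/n}(2\sin\theta)^{-g}d\theta.$$
The integral tends to $\pi\Gamma(1-g)/\Gamma(1-g/2)^2$ if $g<1$, and is asymptotic to $\log n$ if $g=1$.

As $R\to\infty$, $\mathbb E\Psi_R(\zeta_a)$ converges monotonically to $\mathbb E(\int_{\mathbb R}|\zeta_a|^{2s})^{k-1}$. By (18), this limit is finite and gives the coefficient stated in (iv).

The coefficient is clearly positive if $k\ge1$. If $k<1$, then $1<a<s$. Put $\mathcal N(t)=\mathbb E(n\int_0^\pi|P_n|^{2t})^{a/t}$. We have just shown that
$$\mathcal N(t)\Big/\Big(n^{a^2+1}\int_{1/n}^{\pi-1/n}(2\sin\theta)^{-g}d\theta\Big)$$
has a finite limit for $t=1,a,s$, and that the limit is positive for $t=1,a$. Hölder's inequality gives $\mathcal N(a)\le\mathcal N(1)^{1-\vartheta}\mathcal N(s)^\vartheta$ for some $\vartheta\in(0,1)$. So the limit is positive for $t=s$ too. ∎

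## 7. The critical case (ii)

Here $s<1$ and $k=\min(k_e,k_b)$. We show that the same constant governs the growth of $\mathbb E|\mu_n|^k$ and the pole of $\mathbb E|\mu|^p$ at $p=k$. Throughout, $p\le k$ is close to $k$, and $j$ is a power of $2$.

If $k=k_b$, we use the functional $F_p$ of Section 6.1. If $k=k_e<k_b$, we use instead
$$F_p^e(m)=m(\chi)^p-m(\chi(2\,\cdot))^p$$
at $\theta=0$. Write $\mathcal F_p$ for whichever applies. It is nonnegative and homogeneous of degree $p$. It is jointly continuous in $p$ and $m$ for the weak topology; in the first case this uses $p>1$.

### 7.1 Replacing $\mu_n$ by $\mu$

For some $c>0$ and all $n\ge j$,
$$\mathbb E_j\,\mathcal F_p\big(\mu_n^{j,\theta}/Y_j(\theta)\big)^{1+c}\le C.\tag{19}$$
For $F_p$, this follows from (14), (8) and Proposition 7. Indeed, both $(1+c)(k-\rho)$ and $(1+c)\rho$ are below $k$, and $\Lambda<0$ below $k$.

For $F_p^e$, (11) gives
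$$F_p^e(m)\le C(y^p+x^{p-\rho}y^\rho),\qquad x=m([0,4]),\quad y=m([2,8]).\tag{20}$$
For the measure in (19), Proposition 7 bounds the conditional moments of $x$ of all orders below $k$, and those of $y$ of all orders below $k_b$. Since $(k-\rho)/k+\rho/k_b<1$, Hölder's inequality proves (19).

By Fatou's lemma, (19) also holds for $\mu$. Measures of bounded mass on a compact interval form a weakly compact set, on which $\mathcal F_k$ is uniformly continuous. The normalised local masses are conditionally tight by Proposition 7. So Proposition 8 and (19) give
$$\mathbb E\big|\mathcal F_k(\mu_n^{j,\theta})-\mathcal F_k(\mu^{j,\theta})\big|=o(1)\,\mathbb EY_j(\theta)^k\qquad(n/j\to\infty),\tag{21}$$
uniformly in $j$ and $\theta$.

### 7.2 Scaling of the chaos

In the respective cases, there is a finite constant $\kappa\ge0$ such that
$$\mathbb EF_p(\mu^{j,\theta})=(\kappa+o(1))\,j^{\lambda_b(p)-1}(\sin\theta)^{-g(ps)}\qquad(p\to k,\ jd(\theta)\to\infty),\tag{22}$$
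$$\mathbb EF_p^e(\mu^{j,0})=(\kappa+o(1))\,j^{\lambda_e(p)}\qquad(p\to k,\ j\to\infty).\tag{23}$$
The limits are joint, and $p=k$ is allowed.

To prove (22), use the two identities in (C). The map $x=\sin^2(\phi/2)$ sends $[\theta-10/j,\theta+10/j]$ to an interval of length $h\sim10\sin\theta/j$. On this window the map is asymptotically affine, and the weight is asymptotic to a constant times $(\sin\theta)^{-1-g(s)}$. Homogeneity extracts a continuous function of $p$ times
$$(\sin\theta/j)^{p-s^2p(p-1)}(\sin\theta)^{-p(1+g(s))}=j^{\lambda_b(p)-1}(\sin\theta)^{-g(ps)}.$$
What remains is the expectation of $F_p$ at a measure that converges almost surely to a fixed affine image of $\mathsf M_0$.

By (14), this integrand is dominated by a finite sum of terms $C(1+\mathsf M_0(A))^{k-\rho}(1+\mathsf M_0(A'))$, with $A,A'$ fixed and at positive distance. These terms are integrable. Indeed $k-\rho<k_b$, and the Cameron–Martin shift from a point of $A'$ changes $\mathsf M_0(A)$ by a bounded factor. Dominated convergence proves (22).

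For (23), the window $[0,8/j]$ is sent to $[0,h]$ with $h\sim16/j^2$. Homogeneity extracts
$$h^{p-s^2p(p-1)-p(1+g(s))/2}=h^{-\lambda_e(p)/2}.$$
The remaining measure converges to the image of $u^{-(1+g(s))/2}\mathsf M_0(du)$ under $u\mapsto8\sqrt u$. Domination follows from (20), the moment ranges in (C), and the same Hölder inequality as above.

### 7.3 Summation when $k=k_e<k_b$

Split a measure $m$ on $[0,\pi]$ into $\chi(8\theta)m$, its counterpart at $\pi$, and a remainder supported in $[\frac12,\pi-\frac12]$. Apply (11). The terms involving the remainder are bounded as in (20), and the cross terms between the two endpoints are bounded by Proposition 7. By symmetry,
$$\mathbb E|m|^p=2\,\mathbb E\,m(\chi(8\,\cdot))^p+O(1)$$
for $m=\mu_n$ with $p=k$, and for $m=\mu$ with $p<k$.

Now telescope, using $m(\chi(j\,\cdot))^p-m(\chi(2j\,\cdot))^p=F_p^e(m^{j,0})$. For $\mu_n$, stop at $n/2<j\le n$. The final term and each increment have bounded expectation, by (8), (9), Proposition 7 and (19). Thus (21) and (23) give
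$$\mathbb E|\mu_n|^k=(2\kappa+o(1))\frac{\log n}{\log2}.$$
For $\mu$, which has no mass at $0$, the full series and (23) give
$$\mathbb E|\mu|^p=\frac{2\kappa+o(1)}{|\lambda_e(p)|\log2}\qquad(p\uparrow k).$$
Comparing the two and using (1), (2) and (4) gives the first line of (ii).

### 7.4 Summation when $k=k_b\le k_e$

Sum (13) over dyadic $j$, and fix a large $R$. By (9) and (19), the region $d(\theta)\le R/j$ contributes $O_R(j^{\lambda_e(p)})$ at scale $j$, for both $\mu$ and $\mu_n$.

For $p<k$, we have $\mathbb EV_j^p(\mu)\to0$, because $\mu$ has no atoms and $V_j^p(\mu)\le|\mu|^p$. For fixed $R$, as $p\uparrow k$,
$$\sum_{j>R/d(\theta)}j^{\lambda_b(p)}\sim\frac{(\sin\theta)^{-\lambda_b(p)}}{|\lambda_b(p)|\log2},$$
uniformly in $\theta$. Use (22) and $g(ps)+\lambda_b(p)=1+\lambda_e(p)$, and let $R\to\infty$ last. This gives
$$\mathbb E|\mu|^p=\frac{\kappa+o(1)}{|\lambda_b(p)|\log2}\int_0^\pi(\sin\theta)^{-1-\lambda_e(p)}d\theta.\tag{24}$$
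The endpoint contribution $O_R(1/|\lambda_e(p)|)$ is absorbed, since the integral has order $1/|\lambda_e(p)|$ and $\lambda_b(p)\to0$.

For $\mu_n$, stop at $n/2<j\le n$. The final term, the scales $j\ge n/R$ and the endpoint regions together contribute $O_R(\Sigma(n))$, with $\Sigma$ as in Section 6.3. This is $O_R(1)$ if $k<k_e$, and $O_R(\log n)$ if $k=k_e$. By (21) and (22), the rest equals
$$(\kappa+\varepsilon_R)\int_0^\pi(\sin\theta)^{-1-\lambda_e(k)}\,\#\{j\text{ dyadic}:R/d(\theta)<j<n/R\}\,d\theta,$$
where $\varepsilon_R\to0$ as $R\to\infty$, uniformly in $n$.

If $k<k_e$, the integral is asymptotic to $\log_2n\int_0^\pi(\sin\theta)^{-1-\lambda_e(k)}d\theta$. Comparison with (24) gives
$$\frac{\mathbb E|\mu_n|^k}{\log n}\to\lim_{p\uparrow k}|\lambda_b(p)|\,\mathbb E|\mu|^p.$$

If $k=k_e$, the integral is asymptotic to $\log^2n/\log2$, while the integral in (24) is asymptotic to $2/|\lambda_e(p)|$. Hence
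$$\frac{\mathbb E|\mu_n|^k}{\log^2n}\to\frac12\lim_{p\uparrow k}\lambda_b(p)\lambda_e(p)\,\mathbb E|\mu|^p.$$

By (1), (2), (4) and $ks^2=1$, these are the last two lines of (ii).

Finally, the formula for $\mathcal S$ has a simple pole at $k$ when $k_e\ne k_b$, and a double pole when $k_e=k_b$. So all three critical constants are finite and positive. This completes the proof of Theorem 1. ∎
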